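\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\HH}{\boldsymbol{(H)}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}

\title{Conditional regularity for the Vlasov--Maxwell--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large smooth solutions of the two-species Vlasov--Maxwell--Landau system on the torus for $-3\le\gamma\le1$, which includes the Coulomb case. We assume pointwise bounds on the mass, energy and entropy densities, and an $L^p_v$ bound when $\gamma\le-2$. We prove that no singularity forms as long as either one global velocity moment or one Lebesgue norm of the electric field stays bounded. Nothing is assumed on the magnetic field. For the Vlasov--Poisson--Landau system the pointwise bounds alone suffice. The proof is an energy method, based on a hypoelliptic estimate for velocity averages and on interpolation against $L^1$ moments.
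\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For the Landau equation with $\gamma>-2$ and the non-cutoff Boltzmann equation with $0\le\gamma+2s\le2$, a smooth solution remains smooth while its mass, energy and entropy densities are under control \cite{HS,Sn,IS}. Any singularity is therefore visible in the macroscopic quantities. The Landau operator, however, models collisions in a plasma, and there the particles are also coupled to the electromagnetic field. Whether the same principle holds for the coupled system has, as far as we know, remained open. The known proofs iterate estimates in H\"older spaces, and Maxwell's equations lose a derivative in these spaces. In this paper we prove the principle for the Vlasov--Maxwell--Landau system by a different method.

With all physical constants normalized, the densities $f_\pm(t,x,v)\ge0$ of ions and electrons, where $x\in\T^3$ and $v\in\R^3$, and the fields $E(t,x)$, $B(t,x)$ satisfy
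\begin{equation}\label{vlasov}
\partial_tf_\pm+v\cdot\nabla_xf_\pm\pm(E+v\times B)\cdot\nabla_vf_\pm=Q(G,f_\pm),\qquad G=f_++f_-,
\end{equation}
and
\begin{equation}\label{maxwell}
\partial_tE-\nabla\times B=-J,\qquad \partial_tB+\nabla\times E=0,\qquad \nabla\cdot E=\varrho,\qquad\nabla\cdot B=0.
\end{equation}
Here $\varrho=\int(f_+-f_-)\,dv$ and $J=\int v\,(f_+-f_-)\,dv$. The Landau operator is
\[
Q(g,h)=\nabla_v\cdot\cI(g,h),\qquad \cI(g,h)=A[g]\nabla_vh-b[g]\,h,
\]
where $A[g]=\Phi*_vg$ and $b[g]=(\nabla\cdot\Phi)*_vg$, with
\[
\Phi(u)=|u|^\gamma\big(|u|^2I-u\otimes u\big),\qquad \nabla\cdot\Phi(u)=-2|u|^\gamma u,\qquad -3\le\gamma\le1 .
\]
The Coulomb interaction corresponds to $\gamma=-3$. The Vlasov--Poisson--Landau system consists of \eqref{vlasov} and, in place of \eqref{maxwell},
\begin{equation}\label{poisson}
B=0,\qquad E=\nabla\Delta^{-1}\varrho,\qquad \int_{\T^3}\varrho\,dx=0 .
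\end{equation}

\subsection{Notations and main result}

We write $\comi\cdot=(1+|\cdot|^2)^{1/2}$, $f=(f_+,f_-)$ and $U=(E,B)\in\R^6$. The Fourier variables of $x$ and $v$ are $\xi\in\mathbb Z^3$ and $\eta\in\R^3$. For $a,L\in\R$ we set
\[
\norm h_{H^a_L}=\norm{\comi v^Lh}_{H^a(\R^3_v)},\qquad L^2_L=H^0_L .
\]
The spaces $L^q_xH^a_L$ and $H^j_xH^a_L$ consist of functions on $\T^3$ with values in $H^a_L$. The local and global moments are
\[
\mu_k(t,x)=\int_{\R^3}\comi v^kG\,dv,\qquad \cM_k(t)=\int_{\T^3}\mu_k(t,x)\,dx .
\]

\begin{definition}
A \emph{smooth solution} on a time interval $I$ is a solution with $f_\pm\ge0$, $f_\pm\in C^\infty(I\times\T^3;\mathcal S(\R^3))$ and $U\in C^\infty(I\times\T^3)$. Here $\mathcal S$ is the Schwartz space.
\end{definition}

Throughout, $p$ is a fixed exponent with
\begin{equation}\label{p}
1\le p<\infty,\qquad p>\frac3{5+\gamma}.
\end{equation}
A function $g(v)\ge0$ satisfies condition $\HH$, with given positive constants $m_0$, $M_0$, $K_0$, $H_0$, $\Lambda_0$, if
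\[
m_0\le\int g\,dv\le M_0,\qquad \int g\,|v|^2dv\le K_0,\qquad\int g\log g\,dv\le H_0,\qquad\norm g_{L^p_v}\le\Lambda_0 .
\]
A solution satisfies $\HH$ if $G(t,x,\cdot)$ does for all $(t,x)$. When $\gamma>-2$ we may take $p=1$, and the last bound is then the bound on the mass.

\begin{theorem}\label{thm:main}
Let $-3\le\gamma\le1$ and let $p$ satisfy \eqref{p}. There is a number $k_0\ge4$, depending only on $\gamma$ and $p$, with the following property. Let $T<\infty$, and let $(f,E,B)$ be a smooth solution of \eqref{vlasov}--\eqref{maxwell} on $[0,T)$ that satisfies $\HH$. Assume one of the two conditions
\[
\text{\rm(i)}\quad\sup_{t<T}\cM_{k_0}(t)<\infty,\qquad\qquad
\text{\rm(ii)}\quad\int_0^T\norm{E(t)}_{L^{k_0-2}(\T^3)}\,dt<\infty .
\]
Then, for every $L\ge0$ and every derivative $\partial^\alpha$ in $(t,x,v)$,
\begin{equation}\label{concl}
\sup_{[0,T)\times\T^3\times\R^3}\Big(\comi v^L|\partial^\alpha f|+|\partial^\alpha E|+|\partial^\alpha B|\Big)<\infty .
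\end{equation}
The bound depends only on $L$, $\alpha$, $\gamma$, $p$, $T$, the initial data, the constants in $\HH$, and the quantity in {\rm(i)} or {\rm(ii)}. In particular, the solution extends to a smooth solution on $[0,T]$.
\end{theorem}

\begin{theorem}\label{thm:poisson}
Let $\gamma,p,T$ be as above. Every smooth solution of \eqref{vlasov}, \eqref{poisson} on $[0,T)$ that satisfies $\HH$ obeys \eqref{concl}.
\end{theorem}

\begin{remark}
Condition (ii) holds whenever $E$ is bounded. Hence for $\gamma>-2$ a first singularity is always macroscopic: the mass, energy or entropy density becomes unbounded, or the mass density approaches zero, or the electric field becomes unbounded. Under (i), no bound on either field is assumed.
\end{remark}

\begin{remark}
For $\gamma\le-2$ the $L^p_v$ bound is not a macroscopic condition. The range \eqref{p}, which is $p>3/2$ in the Coulomb case, is the one in the continuation criterion of Snelson and Solomon \cite{SS} for the Landau equation without a field.
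\end{remark}

\begin{remark}
The number $k_0$ can be computed from the proof, but it is large. Condition $\HH$ by itself bounds $\cM_4$, by Proposition \ref{prop:moment} and \eqref{UL2}. We do not know whether (i) and (ii) can be dropped altogether in Theorem \ref{thm:main}. The theorems concern a given smooth solution, and we do not discuss existence.
\end{remark}

\subsection{Related works}

For the Landau equation without a field, the conditional theory starts with the H\"older estimate of Golse--Imbert--Mouhot--Vasseur \cite{GIMV}. Global upper bounds were derived by Cameron--Silvestre--Snelson \cite{CSS}. Smoothness was proved by Henderson--Snelson \cite{HS} for soft potentials and by Snelson \cite{Sn} for hard potentials. The corresponding theorem for the Boltzmann equation is due to Imbert--Silvestre \cite{IS}. The hypotheses were later weakened in several directions \cite{HST,SS,FRW}, and for soft potentials without a field the lower bound on the mass is not needed. Golding--Henderson--Silvestre \cite{GHS} recently found a criterion of another type, in terms of a weighted $L^\infty$ norm. For $\gamma\in(\sqrt3,2]$, Bedrossian--Chen--Gualdani--Ji--Vicol--Yang \cite{BCGJVY} constructed solutions whose hydrodynamic fields blow up in finite time. None of these works includes a self-consistent field.

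With a field, global smooth solutions are known near equilibrium. We refer to Guo \cite{Guo03,Guo12} for the Vlasov--Maxwell--Boltzmann and Vlasov--Poisson--Landau systems, and to Strain--Guo \cite{SG} and Duan \cite{Duan} for the relativistic and classical Vlasov--Maxwell--Landau systems. We are not aware of an earlier regularity criterion for large solutions of \eqref{vlasov}--\eqref{maxwell}.

Condition (i) is close in spirit to the criteria of Glassey--Strauss \cite{GS} and Luk--Strain \cite{LS} for the collisionless relativistic Vlasov--Maxwell system. Unconditional regularity for that system has recently been announced in \cite{OAI}. The representation of the field in \cite{GS}, and the smoothing effect behind it \cite{BGP}, require the particles to be slower than light. This fails for \eqref{vlasov}, and we use the collisions instead.

\subsection{Difficulty and methodology}

The discussion in this subsection is informal. Condition $\HH$ bounds $J$ pointwise, but this controls $U$ only in $L^\infty_tL^2_x$. Under the kinetic scaling $(t,x,v)\mapsto(r^2t,r^3x,rv)$, a drift in $L^\infty_tL^q_x$ is subcritical only if $q>9$. So the De Giorgi method does not apply. Even for a bounded field, Schauder estimates gain at most $2/3$ of a derivative in $x$, while the wave propagator loses a full derivative in H\"older spaces.

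We therefore work in $L^2$, where Maxwell's equations lose nothing. Every energy estimate then loses velocity weights, because the diffusion degenerates for large $v$ and the magnetic force grows with $v$. To deal with this we use the idea of Li--Li--Xu \cite{LLX}, introduced for the local existence of solutions to the Boltzmann equation with hard potentials. It consists in interpolating a term with too large a weight between the velocity dissipation, a hypoelliptic gain in $x$, and a high $L^1_{x,v}$ moment. We extend it to mixed Lebesgue norms of derivatives of any order (Proposition \ref{prop:interp}). As a result, every norm strictly below the top order can carry any polynomial weight.

It remains to see why the nonlinear terms are below the top order. The hypoelliptic gain for $f$ is $1/3$ of a derivative in $x$, and with this gain the term $Q(\partial_xG,f)$ is exactly critical. But $A[G]$, $b[G]$ and $J$ are velocity averages, and averages gain up to $1/2$ of a derivative. We obtain a gain of $3/8$ by the multiplier approach to averaging lemmas of Jabin--Lin--Tadmor \cite{JLT} and Ars\'enio--Lerner \cite{AL}, with a radial multiplier of Morawetz type. Since $3/8>1/3$, the collision terms become subcritical, and no H\"older estimate is needed. Finally, the multiplier is smooth in $\xi$, so the Lorentz force enters the averaging estimate only through a commutator. This allows the argument to start from $U\in L^2_x$.

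\subsection{Proof scheme for Theorem \ref{thm:main}}

\begin{enumerate}
\item The Lorentz force does not affect the $L^q_{x,v}$ norms of $f$. These norms, and their weighted versions, are bounded in terms of finitely many moments.
\item For each $m\ge1$ we estimate together $\nabla_x^mf$, almost $3m$ velocity derivatives of $f$, and $U$ in $H^{m+1/3}$. All error terms have degree less than two in the top norm.
\item The case $m=1$ needs only $U\in L^2$, and the other cases follow by induction. The case $m=2$ bounds $U$ in $L^\infty$. The order of the moment used up to this point defines $k_0$.
\item Once $E$ is bounded, all moments are bounded, and the induction continues for every $m$.
\end{enumerate}

\subsection{Choice of parameters}\label{sub:param}

Given an integer $m\ge1$, we fix $\delta=\delta(m)\in(0,\frac1{100})$ so small that
\begin{equation}\label{delta}
\delta<\frac1{m+\frac1{3-\delta}}-\frac1{m+\frac38}.
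\end{equation}
This is possible because $\frac13<\frac38$. The right-hand side of \eqref{delta} is less than $1/(4m+1)$. We put $n=(3-\delta)m$ and define three points $\ba_i=(j_i,a_i)$ by
\[
\ba_1=(m,1),\qquad\ba_2=(0,n+1),\qquad\ba_3=\big(m+\tfrac38,-\tfrac12-\delta\big).
\]
The coordinates count derivatives in $x$ and in $v$. The top norms are
\begin{equation}\label{YZ}
Y(t)=1+\sum_{i=1}^3\norm{f(t)}_{H^{j_i}_xH^{a_i}_{-2}},\qquad Z(t)=Y(t)+\norm{U(t)}_{H^{m+1/3}} .
\end{equation}
For $j\ge0$ and $a\in\R$ we set
\[
\vartheta(j,a)=\inf\Big\{\lambda_1+\lambda_2+\lambda_3;\ \lambda_i\ge0,\ \ j\le\sum\lambda_ij_i,\ \ a\le\sum\lambda_ia_i\Big\}.
\]
The function $\vartheta$ is subadditive, positively homogeneous, and nondecreasing in each variable.

\subsection{Organization of the paper and conventions for constants}

Section \ref{sec:prelim} contains the estimates on the collision operator, the moments and the interpolation. Section \ref{sec:hypo} proves the hypoelliptic estimate, and Section \ref{sec:apriori} couples it with the field. The theorems are proved in Section \ref{sec:proof}. Appendix \ref{app} contains a commutator estimate.

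From now on $(f,U)$ is a smooth solution on $[0,T)$ of either system, and it satisfies $\HH$. Conditions (i) and (ii) are not assumed before Section \ref{sec:proof}. The letters $c,C$ denote positive constants depending only on $\gamma$, $p$, the constants in $\HH$, and the indices in the statement at hand.

We write $X_1\lesssim X_2$ if $X_1\le C'X_2$ on $[0,T)$, where $C'$ may depend in addition on $T$, on the initial data, and on $\sup_{t<T}\cM_k(t)$. \emph{The order $k$ is determined by $\gamma$, $p$ and the indices alone}, and the statement is made under the assumption that this supremum is finite. We write $X\lesssim Z^{d-}$ if $X\lesssim Z^{d-\kappa}$ for some $\kappa>0$ depending only on $m,\gamma,p$, and likewise with $Y$.

\section{Preliminary estimates}\label{sec:prelim}

We use two standard facts. A Fourier multiplier in $v$ whose symbol has order $d$, meaning that its derivatives of order $j$ are $O(\comi\eta^{d-j})$, maps $H^{a+d}_L$ to $H^a_L$. Multiplication by a smooth function all of whose derivatives are $O(\comi v^d)$ maps $H^a_{L+d}$ to $H^a_L$. We also fix a dyadic partition of unity $1=\sum_R\psi_R(v)$, $R=1,2,4,\dots$, with $\comi v$ comparable to $R$ on the support of $\psi_R$ and with derivatives bounded uniformly in $R$.

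\subsection{Trilinear bound and coercivity estimate}

Here $g,h\in\mathcal S(\R^3)$ are real-valued. Let $\Psi_0=\comi u^{-8}\Phi$ and $\Psi_1=\comi u^{-8}\nabla\cdot\Phi$. Expanding the polynomial $\comi{v-v_*}^8$, we get
\begin{equation}\label{expand}
A[g]=\sum_{|\beta|,|\nu|\le8}c_{\beta\nu}\,v^\beta\,\Psi_0*(v^\nu g),\qquad b[g]=\sum_{|\beta|,|\nu|\le8}c_{\beta\nu}\,v^\beta\,\Psi_1*(v^\nu g).
\end{equation}
Split $\Psi_i$ smoothly into pieces supported where $|u|$ is comparable to $r\in2^{\mathbb Z}$. By scaling, the Fourier transform of such a piece is $O(r^{5+\gamma-i}\comi r^{-8}\comi{r\zeta}^{-3})$. Summing over $r$ and using $-3\le\gamma\le1$ gives
\begin{equation}\label{psihat}
|\widehat\Psi_0(\zeta)|\le C\comi\zeta^{-2},\qquad|\widehat\Psi_1(\zeta)|\le C\comi\zeta^{-1}.
\end{equation}

\begin{lemma}\label{lem:flux}
For $0<\delta<\frac12$ and $L\in\R$,
\[
\norm{\cI(g,h)}_{L^2_L}\le C\norm g_{H^{-1/2+\delta}_8}\norm h_{H^1_{L+8}} .
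\]
\end{lemma}

\begin{proof}
Let $\tilde g=v^\nu g$. By \eqref{psihat}, the Cauchy--Schwarz inequality and the embedding $H^{1/2}\subset L^3$,
\[
\norm{\Psi_0*\tilde g}_{L^\infty}\le C\norm{\tilde g}_{H^{-1/2+\delta}},\qquad\norm{\Psi_1*\tilde g}_{L^3}\le C\norm{\tilde g}_{H^{-1/2}} .
\]
The claim follows from \eqref{expand}, H\"older's inequality and $H^1\subset L^6$.
\end{proof}

\begin{lemma}[Commutator estimate]\label{lem:commv}
For real $n\ge2$,
\[
\norm{\comi{D_v}^n\cI(g,h)-\cI(g,\comi{D_v}^nh)}_{H^{1/8}}\le C\sum\norm g_{H^a_8}\norm h_{H^{a'}_8},
\]
where the sum runs over finitely many pairs $a,a'\ge0$ with $a+a'\le n+\frac34$.
\end{lemma}

\begin{proof}
Let $\norm\phi_{W^a}=\norm{\comi\zeta^a\widehat\phi}_{L^1}$ and $\phi_i=\Psi_i*(v^\nu g)$. By \eqref{psihat} and the Cauchy--Schwarz inequality,
\begin{equation}\label{wiener}
\norm{\phi_i}_{W^a}\le C\norm g_{H^{a+i-3/8}_8},\qquad i=0,1 .
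\end{equation}
By \eqref{expand}, the expression to be estimated is a linear combination of terms
\[
[\comi{D_v}^n,\phi_i]\big(v^\beta\nabla^{1-i}h\big)+\phi_i\,[\comi{D_v}^n,v^\beta]\,\nabla^{1-i}h .
\]
Distinguishing whether $|\zeta|\le\frac12\comi{\eta-\zeta}$ or not, we see that
\[
\comi\eta^{1/8}\big|\comi\eta^n-\comi{\eta-\zeta}^n\big|\le C\big(\comi\zeta\comi{\eta-\zeta}^{n-7/8}+\comi\zeta^{n+1/8}\big).
\]
By Young's inequality, the $H^{1/8}$ norm of the first term is at most
\[
C\norm{\phi_i}_{W^1}\norm h_{H^{n+1/8-i}_8}+C\norm{\phi_i}_{W^{n+1/8}}\norm h_{H^{1-i}_8}.
\]
The commutator $[\comi{D_v}^n,v^\beta]$ is a sum of multipliers of order at most $n-1$ composed with monomials of degree at most $7$. So the $H^{1/8}$ norm of the second term is at most $C\norm{\phi_i}_{W^{1/8}}\norm h_{H^{n+1/8-i}_8}$. We conclude by \eqref{wiener}, replacing a negative index by $0$.
\end{proof}

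The next lemma is classical in substance; see \cite{DV,Si}. We prove the rough form that we need.

\begin{lemma}[Coercivity]\label{lem:coer}
There is $\sigma\in(0,1)$, depending only on $\gamma$ and $p$, such that the following holds. If $g\geq0$ satisfies $\HH$, $l\ge2$ is an even integer and $w=h^{l/2}$, then
\[
\big(Q(g,h),h^{l-1}\big)_{L^2_v}\le-c\norm w_{H^1_{-2}}^2+C\norm w_{H^\sigma_1}^2 .
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\big(Q(g,h),h^{l-1}\big)_{L^2_v}=-\frac{4(l-1)}{l^2}\int A[g]\nabla w\cdot\nabla w\,dv+\frac{l-1}l\int c[g]\,w^2dv ,
\]
where $c[g]=2(3+\gamma)|\cdot|^\gamma*g$ if $\gamma>-3$, and $c[g]=8\pi g$ if $\gamma=-3$.

Condition $\HH$ bounds $\int g|\log g|$. Hence sets of small measure carry uniformly small mass. Choose $R_0$ with $\int_{|v|>R_0}g\le m_0/2$. Then choose $\rho>0$ so that, for every line, the points of $B_{R_0}$ within distance $\rho$ of it carry mass at most $m_0/4$. Let $|e|=1$. In
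\[
A[g](v)e\cdot e=\int|v-v_*|^\gamma\,|(v-v_*)\times e|^2g(v_*)\,dv_*
\]
we keep only the $v_*\in B_{R_0}$ at distance at least $\rho$ from the line $v+\R e$. For these points $\rho\le|v-v_*|\le R_0+|v|$, and they carry mass at least $m_0/4$. Thus $A[g]\ge c\comi v^{-3}I$, and
\[
\int A[g]\nabla w\cdot\nabla w\,dv\ge c\norm w^2_{H^1_{-2}}-C\norm w_{L^2}^2 .
\]

Next we claim that $c[g]\le C\comi v+c_*$ with $\norm{c_*}_{L^q}\le C$, for some $q\in(\frac32,\infty)$ depending only on $\gamma,p$. If $\gamma\ge0$ we take $c_*=0$. If $\gamma=-3$ we take $c_*=8\pi g$ and $q=p$. Otherwise we take $c_*=C(|\cdot|^\gamma\mathbf 1_{B_1})*g$ and apply Young's inequality with $\frac1q=\frac1p+\frac1r-1$, where $\frac1r$ is slightly larger than $\max\{-\frac\gamma3,1-\frac1p\}$. Then $0<\frac1q<\frac23$ by \eqref{p}. Finally, $\int c_*w^2\le C\norm w_{H^\sigma}^2$ with $\sigma=\frac3{2q}$, by the H\"older and Sobolev inequalities.
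\end{proof}

\subsection{Moment estimate}

Write the Lorentz force as
\begin{equation}\label{lorentz}
\cL=(E+v\times B)\cdot\nabla_v=\sum_{l=1}^6U_lX_l,\qquad X_l=\partial_{v_l},\quad X_{3+l}=(v\times e_l)\cdot\nabla_v\quad(l=1,2,3).
\end{equation}
The vector fields $X_l$ are divergence free. They generate translations and rotations, so they commute with $\comi{D_v}^n$. The force term in the next proof is treated as in Lions--Perthame \cite{LP}, with the pointwise energy bound in place of the $L^\infty$ bound.

\begin{proposition}\label{prop:moment}
For $k\ge4$ and $t<T$,
\[
\cM_k(t)^{\frac1{k-2}}\le e^{Ct}\Big(\cM_k(0)^{\frac1{k-2}}+C\int_0^t\norm{E(t')}_{L^{k-2}}\,dt'\Big).
\]
\end{proposition}

\begin{proof}
Let $\phi=\comi v^k$, $u=v-v_*$ and $G_*=G(v_*)$. We first show that
\begin{equation}\label{Qmoment}
\int Q(G,G)\,\phi\,dv=\iint GG_*\big[\Phi(u):\nabla^2\phi(v)-4|u|^\gamma u\cdot\nabla\phi(v)\big]\,dv_*dv\le C\mu_k .
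\end{equation}
Let $\gamma\le0$. By symmetry we may replace $\nabla\phi(v)$ with $\frac12(\nabla\phi(v)-\nabla\phi(v_*))$. The integral is then at most $C\iint GG_*|u|^{\gamma+2}\comi v^{k-2}$. Moreover $\int G_*|u|^{\gamma+2}dv_*\le C\comi v^2$ by $\HH$. When $\gamma<-2$, the region $|u|\le1$ is handled by H\"older's inequality and \eqref{p}. This gives \eqref{Qmoment}.

Let $0<\gamma\le1$. The bracket in \eqref{Qmoment} equals
\[
k|u|^\gamma\comi v^{k-2}\Big(2|v_*|^2-2|v|^2+(k-2)\frac{|v\times v_*|^2}{\comi v^2}\Big)\le k^2|u|^\gamma\comi v^{k-2}|v_*|^2 .
\]
So the integral is at most $C(\mu_{k-2+\gamma}\,\mu_2+\mu_{k-2}\,\mu_{2+\gamma})$. Since $k\mapsto\log\mu_k$ is convex, $\mu_{k-2}\,\mu_{2+\gamma}\le\mu_2\,\mu_{k-2+\gamma}$. As $\mu_2\le C$, \eqref{Qmoment} follows again.

The magnetic force does not act on $\phi$. By H\"older's inequality, $\mu_{k-1}\le\mu_2^{1/(k-2)}\mu_k^{(k-3)/(k-2)}$. Therefore
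\[
\frac{d}{dt}\cM_k\le C\cM_k+k\int|E|\,\mu_{k-1}\,dx\le C\cM_k+C\norm E_{L^{k-2}}\cM_k^{\frac{k-3}{k-2}},
\]
and the result follows from Gronwall's inequality.
\end{proof}

\subsection{Interpolation inequalities}

\begin{lemma}\label{lem:nash}
Let $l\ge2$ be even and $0<\sigma<1$. There are $\kappa\in(0,1)$ and $K>0$, depending only on $l$ and $\sigma$, such that for $0\le h\in\mathcal S(\R^3)$ and $w=h^{l/2}$,
\[
\norm w_{H^\sigma_1}\le C\norm w_{H^1_{-2}}^{1-\kappa}\,\norm{\comi v^Kh}_{L^1}^{\kappa l/2}.
\]
\end{lemma}

\begin{proof}
Let $w_R=\psi_R\comi vw$ and $\tau=2/(3l-1)$. We have
\[
\norm{w_R}_{H^\sigma}\le\norm{w_R}_{H^1}^\sigma\norm{w_R}_{L^2}^{1-\sigma},\qquad\norm{w_R}_{L^2}\le\norm{w_R}_{L^6}^{1-\tau}\norm{w_R}_{L^{2/l}}^\tau .
\]
With $\kappa=\tau(1-\sigma)$ and $H^1\subset L^6$, this yields
\[
\norm{w_R}_{H^\sigma}\le C\norm{w_R}_{H^1}^{1-\kappa}\norm{w_R}_{L^{2/l}}^\kappa\le C\big(R^3\norm w_{H^1_{-2}}\big)^{1-\kappa}R^\kappa\big(R^{-K}\norm{\comi v^Kh}_{L^1}\big)^{\kappa l/2}.
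\]
For large $K$ the right-hand side is summable in $R$.
\end{proof}

\begin{proposition}\label{prop:base}
For all $2\le q<\infty$ and $L\ge0$ we have $\norm f_{L^q_xL^2_L}\lesssim1$.
\end{proposition}

\begin{proof}
Let $l\ge2$ be even, $w=f_\pm^{l/2}$ and $D=\norm w^2_{L^2_xH^1_{-2}}$. Multiply \eqref{vlasov} by $lf_\pm^{l-1}$ and integrate. The transport and force terms vanish. Lemmas \ref{lem:coer} and \ref{lem:nash}, with H\"older's inequality in $x$, give
\[
\frac d{dt}\iint f_\pm^l\,dv\,dx\le-cD+CD^{1-\kappa}\Big(\int\mu_K^l\,dx\Big)^\kappa\le C\int\mu_K^l\,dx\le C\cM_{Kl}.
\]
The last step uses Jensen's inequality $\mu_K^l\le M_0^{l-1}\mu_{Kl}$. Hence $\iint f_\pm^l\lesssim1$ for every even $l$, and by interpolation for every real $l\ge1$. Finally, by H\"older's inequality,
\[
\norm{f_\pm}^q_{L^q_xL^2_L}\le C\iint\comi v^{q(L+2)}f_\pm^q\le C\cM_{2q(L+2)}^{1/2}\Big(\iint f_\pm^{2q-1}\Big)^{1/2}\lesssim1 .\qedhere
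\]
\end{proof}

We now fix $m\ge1$ and use the notation of Subsection \ref{sub:param}. The following result plays the role of the interpolation inequalities in \cite[Section 2.2]{LLX}.

\begin{proposition}[Control of weight-loss terms]\label{prop:interp}
Let $\Gamma$ be a Fourier multiplier in $x$, given by a symbol of order $j\ge0$ on $\R^3$. If $\vartheta(j,a)<\theta<1$, then for every $L\ge0$,
\[
\norm{\Gamma f}_{L^{2/\theta}_xH^a_L}\lesssim Y^\theta .
\]
\end{proposition}

\begin{proof}
Choose $\vartheta(j,a)<\theta_0<\theta_1<\theta$, and define $q\in(2,\infty)$ by $\frac\theta2=\frac{\theta_1}2+\frac{1-\theta_1}q$. Let $\Delta^x_N$ and $\Delta^v_M$, for $N,M=1,2,4,\dots$, be smooth Littlewood--Paley projections in $x$ and $v$. Set
\[
h=h_{R,N,M}=\Delta^x_N\Delta^v_M\big(\psi_R\comi v^Lf\big),\qquad W=\max_{1\le i\le3}N^{j_i}M^{a_i}.
\]
Then $W\ge\max\{N,M\}$. By the definition of $\vartheta$, we also have $N^jM^a\le W^{\theta_0}$.

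Multiplication by $\psi_R\comi v^{L+2}$ has norm at most $CR^{L+2}$ on each $H^{a_i}$. Thus \eqref{YZ} and Proposition \ref{prop:base} give, for any fixed $K$,
\[
\norm h_{L^2_xL^2_v}\le CR^{L+2}\,Y/W,\qquad\norm h_{L^q_xL^2_v}\le CR^{-K}\norm f_{L^q_xL^2_{L+K}}\lesssim R^{-K}.
\]
On functions with $x$-frequencies of size $N$, the operator $\Gamma$ is a convolution in $x$ with a kernel of $L^1$ norm at most $CN^j$. By H\"older's inequality in $x$,
\[
\norm{\Gamma h}_{L^{2/\theta}_xH^a_v}\le CN^jM^a\norm h_{L^2_xL^2_v}^{\theta_1}\norm h_{L^q_xL^2_v}^{1-\theta_1}\lesssim R^{(L+2)\theta_1-K(1-\theta_1)}\,W^{\theta_0-\theta_1}\,Y^{\theta_1}.
\]
For large $K$ this is summable in $R,N,M$. Since $Y\ge1$, the proof is complete.
\end{proof}

The torus has finite measure, so Proposition \ref{prop:interp} and H\"older's inequality give two rules. For multipliers $\Gamma,\Gamma'$ of orders $j,j'$ and any $L$,
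\begin{align}
\vartheta(j,a)<1\ &\Longrightarrow\ \norm{\Gamma f}_{L^2_xH^a_L}\lesssim Y^{1-},\label{rule1}\\
\vartheta(j,a)+\vartheta(j',a')<1\ &\Longrightarrow\ \Big\Vert\,\norm{\Gamma f}_{H^a_L}\norm{\Gamma'f}_{H^{a'}_L}\Big\Vert_{L^2_x}\lesssim Y^{1-}.\label{rule2}
\end{align}

\begin{lemma}\label{lem:theta}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\vartheta(j,a)\le\dfrac{(3-\delta)j+a}{n+1}$ for $0\le j\le m$ and $a\ge j/m$.
\item[(b)] $\vartheta(j,-\frac12-\delta)\le\dfrac j{m+\frac38}$ and $\vartheta(j,-\frac12+\delta)\le\dfrac j{m+\frac38}+\delta$ for $0\le j\le m+\frac38$.
\item[(c)] $\vartheta(j,0)\le\dfrac j{m+\frac14}+\delta<1$ for $0\le j\le m$.
\item[(d)] $\vartheta(m,a)<1$ for every $a<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $\lambda_1=j/m$, $\lambda_2=(a-j/m)/(n+1)$ and $\lambda_3=0$. For the first bound in (b), take $\lambda_1=\lambda_2=0$ and $\lambda_3=j/(m+\frac38)$. The second follows by subadditivity, since $\vartheta(0,2\delta)\le\delta$.

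For (c), note that $\ba_1+2\ba_3=(3m+\frac34,-2\delta)$. With $\lambda=j/(3m+\frac34)$ we have $(j,0)=\lambda(\ba_1+2\ba_3)+(0,2\lambda\delta)$, so $\vartheta(j,0)\le3\lambda+\delta$. This is less than $1$ because $\delta<1/(4m+1)$. Finally, (d) follows from (c) and $\vartheta(m,1)\le1$, by convexity and monotonicity.
\end{proof}

\section{Hypoelliptic estimates}\label{sec:hypo}

In this section $m\ge1$ is fixed, and we assume that
\begin{equation}\label{induct}
\norm U_{L^2}\lesssim1,\qquad\text{and}\qquad\norm U_{H^{m-2/3}}\lesssim1\quad\text{if }m\ge2 .
\end{equation}
The symbols $(\cdot,\cdot)$ and $\norm\cdot$ refer to $L^2(\T^3\times\R^3)$.

\begin{theorem}\label{thm:hypo}
Under \eqref{induct}, there is a differentiable function $\cE_m(t)$ with
\[
\tfrac12\,\cE_m\le\sum_{|\alpha|=m}\norm{\partial_x^\alpha f}^2+\norm{\comi{D_v}^nf}^2\le2\,\cE_m
\]
such that
\[
\frac d{dt}\cE_m+cY^2\lesssim Z^{2-}.
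\]
\end{theorem}

Fix a sign $\pm$ and a multi-index $\alpha$ with $|\alpha|=m$. Put $F=\partial_x^\alpha f_\pm$ and $V=\comi{D_v}^nf_\pm$. Since $\cL$ commutes with $\comi{D_v}^n$,
\begin{align}
(\partial_t+v\cdot\nabla_x\pm\cL)F&=Q(G,F)+S,\label{eqF}\\
(\partial_t+v\cdot\nabla_x\pm\cL)V&=Q(G,V)+S',\label{eqV}
\end{align}
where
\begin{align*}
S&=\sum_{0<\beta\le\alpha}\binom\alpha\beta\Big(Q(\partial_x^\beta G,\partial_x^{\alpha-\beta}f_\pm)\mp\sum_l(\partial_x^\beta U_l)\,X_l\,\partial_x^{\alpha-\beta}f_\pm\Big),\\
S'&=-[\comi{D_v}^n,v]\cdot\nabla_xf_\pm+\nabla_v\cdot\big(\comi{D_v}^n\cI(G,f_\pm)-\cI(G,V)\big).
\end{align*}
By \eqref{YZ}, $F$ and $V$ have norm at most $CY$ in $L^2_xH^1_{-2}$. This space is dual to $L^2_xH^{-1}_2$.

\subsection{Upper bound of the source terms}

\begin{lemma}\label{lem:source}
We have $\norm S_{L^2_xH^{-1}_2}\lesssim Z^{1-}$ and $|(S',V)|\lesssim Y^{2-}$.
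\end{lemma}

\begin{proof}
In the first two steps, $j=|\beta|\in\{1,\dots,m\}$.

\emph{Step 1 (Collision terms in $S$).} By Lemma \ref{lem:flux},
\[
\norm{Q(\partial_x^\beta G,\partial_x^{\alpha-\beta}f_\pm)}_{H^{-1}_2}\le C\norm{\partial_x^\beta G}_{H^{-1/2+\delta}_8}\norm{\partial_x^{\alpha-\beta}f_\pm}_{H^1_{10}}.
\]
By Lemma \ref{lem:theta} (a), (b) and by \eqref{delta},
\[
\vartheta\big(j,-\tfrac12+\delta\big)+\vartheta(m-j,1)\le\frac j{m+\frac38}+\delta+1-\frac j{m+\frac1{3-\delta}}<1 .
\]
Hence \eqref{rule2} bounds these terms by $Y^{1-}$.

\emph{Step 2 (Force terms in $S$).} Each $X_l$ maps $L^2_3$ to $H^{-1}_2$. So it suffices to bound
\[
N_j=\Big\Vert\,|\nabla_x^jU|\,\norm{\nabla_x^{m-j}f}_{L^2_3}\Big\Vert_{L^2_x}.
\]
We use the Sobolev embeddings $H^{1/4}\subset L^{12/5}$, $H^{3/4}\subset L^4$ and $H^{4/3}\subset L^{18}$ on $\T^3$.

If $j=m$, we use Proposition \ref{prop:base} and interpolate $H^{m+1/4}$ between $L^2$ and $H^{m+1/3}$:
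\begin{equation}\label{Nm}
N_m\le\norm{\nabla_x^mU}_{L^{12/5}}\norm f_{L^{12}_xL^2_3}\lesssim\norm U_{H^{m+1/4}}\lesssim Z^{1-}.
\end{equation}
This is the only case when $m=1$.

If $j=m-1\ge1$, then $\vartheta(1,0)\le\frac49+\delta<\frac12$ by Lemma \ref{lem:theta} (c). By Proposition \ref{prop:interp} and \eqref{induct},
\[
N_{m-1}\le C\norm U_{H^{m-1/4}}\norm{\nabla_xf}_{L^4_xL^2_3}\lesssim\norm U_{H^{m-2/3}}^{7/12}\norm U_{H^{m+1/3}}^{5/12}\,Y^{1/2}\lesssim Z^{11/12}.
\]

If $j=m-2\ge1$, then $\vartheta(2,0)\le\frac8{13}+\delta<\frac89$, and
\[
N_{m-2}\le\norm{\nabla_x^{m-2}U}_{L^{18}}\norm{\nabla_x^2f}_{L^{9/4}_xL^2_3}\lesssim Y^{8/9}.
\]

If $j\le m-3$, then $\norm{\nabla_x^jU}_{L^\infty}\lesssim1$ by \eqref{induct}. Thus $N_j\lesssim Y^{1-}$ by \eqref{rule1} and Lemma \ref{lem:theta} (c).

\emph{Step 3 (Estimate on $S'$).} The commutator $[\comi{D_v}^n,v]$ is a multiplier of order $n-1$. So the first term of $S'$ contributes at most $C\norm{\nabla_xf}_{L^2_xH^{n-2}_2}\,Y$. We have $\vartheta(1,n-2)<1$. For $m=1$ this is Lemma \ref{lem:theta} (d), since $n-2=1-\delta$. For $m\ge2$, Lemma \ref{lem:theta} (a) gives the bound $1-\delta/(n+1)$. So \eqref{rule1} applies.

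The second term contributes at most
\[
\norm{\comi{D_v}^n\cI(G,f_\pm)-\cI(G,V)}_{L^2_xH^{1/8}_v}\,\norm{\nabla_vV}_{L^2_xH^{-1/8}_v}.
\]
Recall that $\vartheta(0,a)\le a/(n+1)$ for $a\ge0$. The first factor is $\lesssim Y^{1-}$ by Lemma \ref{lem:commv} and \eqref{rule2}. The second is $\lesssim Y^{1-}$ by \eqref{rule1}.
\end{proof}

\subsection{Coercivity estimate in the velocity variable}

\begin{proposition}\label{prop:energy}
We have
\[
\frac d{dt}\big(\norm F^2+\norm V^2\big)+c\big(\norm F^2_{L^2_xH^1_{-2}}+\norm V^2_{L^2_xH^1_{-2}}\big)\lesssim Z^{2-}.
\]
\end{proposition}

\begin{proof}
Take the inner product of \eqref{eqF} with $F$ and of \eqref{eqV} with $V$. The operators $v\cdot\nabla_x$ and $\cL$ are skew-adjoint. The sources are bounded by Lemma \ref{lem:source}. Lemma \ref{lem:coer} with $l=2$ gives the dissipation, up to the error
\[
C\norm F^2_{L^2_xH^\sigma_1}+C\norm V^2_{L^2_xH^\sigma_1}.
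\]
Since $\vartheta(m,\sigma)<1$ and $\vartheta(0,n+\sigma)<1$, this is $\lesssim Y^{2-}$ by \eqref{rule1}.
\end{proof}

\subsection{Hypoelliptic estimate for the spatial variable}

Define
\[
\Gamma_i(\xi)=\frac{\xi_i}{\comi\xi^{5/4}},\qquad\Theta_i(\eta)=\frac{\eta_i}{|\eta|}\int_0^{|\eta|}\comi z^{-1-2\delta}dz,\qquad P=\sum_{i=1}^3\Gamma_i(D_x)\,\Theta_i(D_v).
\]
The symbols $\Gamma_i$ and $\Theta_i$ are smooth, of orders $-\frac14$ and $0$. The symbol $\Gamma(\xi)\cdot\Theta(\eta)$ of $P$ is real and even in $(\xi,\eta)$. So $P$ is self-adjoint and preserves real functions. It is bounded on every space $L^2_xH^a_L$.

The matrix $\nabla\Theta(\eta)$ is symmetric, with eigenvalues $\comi\eta^{-1-2\delta}$ and $|\eta|^{-1}\int_0^{|\eta|}\comi z^{-1-2\delta}dz$. The second is at least the first. Therefore
\begin{equation}\label{bracket}
\xi\cdot\nabla_\eta\big(\Gamma(\xi)\cdot\Theta(\eta)\big)\ge|\xi|^2\comi\xi^{-5/4}\comi\eta^{-1-2\delta}.
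\end{equation}

\begin{proposition}\label{prop:avg}
We have
\[
\frac d{dt}(PF,F)+c\norm F^2_{H^{3/8}_xH^{-1/2-\delta}_v}\lesssim Z^{2-}.
\]
\end{proposition}

\begin{proof}
By \eqref{eqF},
\[
\frac12\frac d{dt}(PF,F)=-(v\cdot\nabla_xF,PF)+(S,PF)+(Q(G,F),PF)\mp(\cL F,PF).
\]

\emph{Step 1 (Transport and source).} In Fourier variables $v\cdot\nabla_x$ becomes $-\xi\cdot\nabla_\eta$. We integrate by parts in $\eta$ and use \eqref{bracket}. Since $F$ has no mode $\xi=0$, this gives
\[
(v\cdot\nabla_xF,PF)\ge c\norm F^2_{H^{3/8}_xH^{-1/2-\delta}_v}.
\]
By Lemma \ref{lem:source}, $|(S,PF)|\lesssim Z^{1-}Y$.

\emph{Step 2 (Collision term).} The multiplier $\Gamma_i\partial_x^\alpha$ has order $m-\frac14$, and $\vartheta(m-\frac14,1)<1$ by Lemma \ref{lem:theta} (a). Choose $\theta$ between this number and $1$, and let $q=2/(1-\theta)$. We apply Lemma \ref{lem:flux} with $L=-10$, and then Propositions \ref{prop:base} and \ref{prop:interp}:
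\[
|(Q(G,F),PF)|\le C\norm G_{L^q_xL^2_8}\norm F_{L^2_xH^1_{-2}}\norm{PF}_{L^{2/\theta}_xH^1_{10}}\lesssim Y^{1+\theta}.
\]

\emph{Step 3 (Force term, $m\ge2$).} If $m=2$, then $\norm U_{L^{18}}\lesssim1$ by \eqref{induct}, and $\vartheta(\frac74,0)\le\frac79+\delta<\frac89$. Hence
\[
|(\cL F,PF)|\le C\norm U_{L^{18}}\norm F_{L^2_xH^1_{-2}}\norm{PF}_{L^{9/4}_xL^2_3}\lesssim Y^{17/9}.
\]
If $m\ge3$, then $\norm U_{L^\infty}\lesssim1$. The same estimate with $\norm{PF}_{L^2_xL^2_3}$ gives $Y^{2-}$, by \eqref{rule1}.

\emph{Step 4 (Force term, $m=1$).} Here only the $L^2$ norm of $U$ is known to be bounded, and we need a cancellation. Since $\cL$ is skew-adjoint and $P$ is self-adjoint, $2(\cL F,PF)=([P,\cL]F,F)$. By \eqref{lorentz},
\begin{equation}\label{PL}
[P,\cL]=\sum_{i,l}\Big([\Gamma_i,U_l]\,\Theta_iX_l+U_l\,\Gamma_i\,[\Theta_i,X_l]\Big).
\end{equation}

In the first term we move the velocity operators to the other factor. Recall that $F$ is a first derivative in $x$ of $f_\pm$. Lemma \ref{lem:commx} and the computation in \eqref{Nm} give
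\begin{align*}
\big|([\Gamma_i,U_l]\Theta_iX_lF,F)\big|&\le\norm{[\Gamma_i,U_l]F}_{L^2_xL^2_3}\norm{X_l\Theta_iF}_{L^2_xL^2_{-3}}\\
&\le C\norm{\nabla_xU}_{L^{12/5}}\norm f_{L^{12}_xL^2_3}\,Y\lesssim Z^{2-}.
\end{align*}

In the second term of \eqref{PL}, $[\Theta_i,X_l]=0$ for $l\le3$. For the rotations, $[\Theta_i,X_{3+l}]$ is the multiplier with the bounded symbol $-(\eta\times e_l)\cdot\nabla\Theta_i(\eta)$. By Lemma \ref{lem:theta} (c),
\[
\vartheta(1,0)\le\tfrac45+\delta<\theta_1:=0.81,\qquad\vartheta(\tfrac34,0)\le\tfrac35+\delta<\theta_2:=0.61 .
\]
We have $\frac14+\frac{\theta_1}2+\frac{\theta_2}2<1$. Also $\norm U_{L^4}\le C\norm U_{H^{3/4}}\lesssim Z^{9/16}$, by interpolation between $L^2$ and $H^{4/3}$. H\"older's inequality and Proposition \ref{prop:interp} give
\[
\big|(U_l\Gamma_i[\Theta_i,X_l]F,F)\big|\le C\norm U_{L^4}\norm{\Gamma_iF}_{L^{2/\theta_2}_xL^2_v}\norm F_{L^{2/\theta_1}_xL^2_v}\lesssim Z^{\frac9{16}+\theta_1+\theta_2}.
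\]
The exponent is $1.9825<2$. This completes the proof.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:hypo}}

Choose $c_1>0$ so that $c_1P$ has norm at most $\frac12$ on $L^2$, and set
\[
\cE_m=\sum_\pm\Big(\norm{\comi{D_v}^nf_\pm}^2+\sum_{|\alpha|=m}\big((I+c_1P)\partial_x^\alpha f_\pm,\partial_x^\alpha f_\pm\big)\Big).
\]
This function satisfies the stated two-sided bound. The proof of Proposition \ref{prop:energy} treats $F$ and $V$ separately. Adding these estimates and those of Proposition \ref{prop:avg}, we get $\frac d{dt}\cE_m+c\mathcal D\lesssim Z^{2-}$, where
\[
\mathcal D=\norm{\comi{D_v}^nf}^2_{L^2_xH^1_{-2}}+\sum_{|\alpha|=m}\Big(\norm{\partial_x^\alpha f}^2_{L^2_xH^1_{-2}}+\norm{\partial_x^\alpha f}^2_{H^{3/8}_xH^{-1/2-\delta}_v}\Big).
\]
The first term of $\mathcal D$ controls the norm with $i=2$ in \eqref{YZ}. That norm controls the mode $\xi=0$ of the other two norms in \eqref{YZ}. Their remaining modes are controlled by the sum over $\alpha$. Thus $Y^2\le C(1+\mathcal D)$. Since $Z\ge1$, the theorem follows. \qed

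\section{A priori estimates}\label{sec:apriori}

We use only one property of the field equations: for every $r\ge0$,
\begin{equation}\label{field}
\frac d{dt}\norm U_{H^r}^2\le2\norm J_{H^r}\norm U_{H^r}.
\end{equation}
For \eqref{maxwell} this is the usual energy estimate. For \eqref{poisson} it follows from $\partial_t\varrho+\nabla\cdot J=0$, which gives $\partial_tE=-\nabla\Delta^{-1}\nabla\cdot J$. Since $|J|\le C$ by $\HH$, the case $r=0$ yields
\begin{equation}\label{UL2}
\norm{U(t)}_{L^2}\le\norm{U(0)}_{L^2}+Ct .
\end{equation}

\begin{theorem}\label{thm:apriori}
For every integer $m\ge1$ there is a number $k(m)$, depending only on $m,\gamma,p$, with the following property. If $\sup_{t<T}\cM_{k(m)}(t)<\infty$, then
\[
\sup_{t<T}\Big(\norm{f(t)}_{H^m(\T^3\times\R^3)}+\norm{U(t)}_{H^{m+1/3}(\T^3)}\Big)<\infty .
\]
The bound depends only on $m,\gamma,p,T$, the constants in $\HH$, the initial data and $\sup_{t<T}\cM_{k(m)}$.
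\end{theorem}

\begin{proof}
We argue by induction on $m$. For $m=1$, hypothesis \eqref{induct} is \eqref{UL2}. For $m\ge2$ it is the conclusion at the level $m-1$. So Theorem \ref{thm:hypo} applies.

The function $v\comi v^{-3}$ belongs to $H^1(\R^3)$. By Lemma \ref{lem:theta} (b),
\[
\vartheta\big(m+\tfrac13,-1\big)\le\frac{m+\frac13}{m+\frac38}<1 .
\]
Hence \eqref{rule1} gives
\[
\norm J_{H^{m+1/3}}\le C\norm{\comi{D_x}^{m+1/3}f}_{L^2_xH^{-1}_3}\lesssim Y^{1-}.
\]
Let $\widetilde\cE=\cE_m+\norm U^2_{H^{m+1/3}}$. Theorem \ref{thm:hypo} and \eqref{field} show that
\[
\frac d{dt}\widetilde\cE+cY^2\lesssim\big(Y+\widetilde\cE^{1/2}\big)^{2-\kappa}
\]
for some $\kappa>0$. The quantity $Y(t)$ is finite for each $t<T$, because the solution is smooth. Young's inequality therefore gives $\frac d{dt}\widetilde\cE\lesssim1+\widetilde\cE$, and Gronwall's inequality gives $\widetilde\cE\lesssim1$. Since $n\ge m$, this bounds $f$ in $H^m(\T^3\times\R^3)$.

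Moments entered the argument only through Proposition \ref{prop:base}. Up to the level $m$ it was applied finitely many times, with indices depending only on $m,\gamma,p$. We let $k(m)$ be the largest order of a moment used.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k_0=\max\{4,k(2)\}$.

\emph{Step 1 (Boundedness of the field).} By Proposition \ref{prop:moment}, condition (ii) implies condition (i). Under (i), Theorem \ref{thm:apriori} with $m=2$ bounds $U$ in $H^{7/3}(\T^3)\subset L^\infty(\T^3)$, uniformly on $[0,T)$.

\emph{Step 2 (Higher moments and derivatives).} Since $E$ is bounded, Proposition \ref{prop:moment} bounds $\cM_k$ on $[0,T)$ for every $k$. So Theorem \ref{thm:apriori} applies for every $m$, and Proposition \ref{prop:base} applies for every $L$. By the standard inequality
\[
\norm{\comi v^Lf}^2_{H^j_{x,v}}\le C\norm f_{H^{2j}_{x,v}}\norm{\comi v^{2L}f}_{L^2_{x,v}}
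\]
and the Sobolev embedding, \eqref{concl} holds for all derivatives in $(x,v)$.

\emph{Step 3 (Time derivatives).} Lemma \ref{lem:flux} and Leibniz's formula show that $Q$ is a continuous bilinear map from $\mathcal S(\R^3)\times\mathcal S(\R^3)$ to $\mathcal S(\R^3)$. Differentiating the equations, we obtain \eqref{concl} by induction on the number of time derivatives. Every derivative of the solution is thus Lipschitz in time, and has a limit as $t\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
The kernel of $\nabla\Delta^{-1}$ is integrable on $\T^3$, so $\norm E_{L^\infty}\le C\norm\varrho_{L^\infty}\le CM_0$. Sections \ref{sec:prelim}--\ref{sec:apriori} apply to both systems. We conclude by Steps 2 and 3 above.
\end{proof}

\appendix

\section{A commutator estimate}\label{app}

The following is an elementary case of Calder\'on's commutator estimate \cite{Ca}. No singular integral theory is needed, because $\Gamma_i$ has negative order.

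\begin{lemma}\label{lem:commx}
Let $\phi\in C^\infty(\T^3)$, and let $h$ be a smooth function on $\T^3$ with values in a Hilbert space. Then, for $1\le i,j\le3$,
\[
\norm{[\Gamma_i(D_x),\phi]\,\partial_{x_j}h}_{L^2_x}\le C\norm{\nabla\phi}_{L^{12/5}}\norm h_{L^{12}_x}.
\]
\end{lemma}

\begin{proof}
Decompose the symbol $\Gamma_i$ dyadically. Then $\Gamma_i(D_x)$ is the sum over $N=1,2,4,\dots$ of the convolutions with Schwartz kernels $K_N$ on $\R^3$. By scaling,
\[
\int_{\R^3}\big(|K_N(y)|+|y|\,|\nabla K_N(y)|\big)\,dy\le CN^{-1/4}.
\]
An integration by parts in $y$ gives
\begin{align*}
[K_N*,\phi]\,\partial_jh\,(x)={}&\int\partial_jK_N(y)\big(\phi(x-y)-\phi(x)\big)h(x-y)\,dy\\
&-\int K_N(y)\,(\partial_j\phi)(x-y)\,h(x-y)\,dy .
\end{align*}
We have $\norm{\phi(\cdot-y)-\phi}_{L^{12/5}}\le|y|\,\norm{\nabla\phi}_{L^{12/5}}$ and $\frac5{12}+\frac1{12}=\frac12$. By the Minkowski and H\"older inequalities, the $L^2_x$ norm of the left-hand side is at most $CN^{-1/4}\norm{\nabla\phi}_{L^{12/5}}\norm h_{L^{12}_x}$. Summing over $N$ completes the proof.
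\end{proof}

\end{document}
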